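\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Full Record Statistics of 1d Random Walks with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the full record statistics of one-dimensional random walks that respond to the edges of the territory they have visited. Their record ages are dependent, so that renewal theory does not apply. We show that the transfer matrices which replace the record age distribution commute, and we diagonalize them for arbitrary site-dependent bias, persistence, resetting and memory. This gives the exact joint distribution of record counts and of backward and forward record times, at any number of finite times. For the scaling limit of the once-reinforced walk, the transfer kernel is a Gauss hypergeometric function. We also find a transition in the decorrelation of the number of records: at reinforcement $\phi$, its correlation coefficient decays as $(t_1/t_2)^{\min(\phi,1/2)}$, with a logarithmic correction at $\phi=1/2$.
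\end{abstract}
\maketitle

\section{Introduction}

A time series sets a record whenever it rises above all its earlier values. How many records occur, and when, was first asked for independent samples \cite{Chandler}, and has since been answered for many random walks (RWs) \cite{MZ,GMS}. Most answers concern one observation time. However, the number of records $M(t)$ is not a Markov process, and its description requires distributions at \emph{several} times. After two-time results for Brownian motion \cite{BKMO}, R\'egnier, Dolgushev and B\'enichou \cite{RDB} obtained all the $n$-time distributions for nearest-neighbor Markovian RWs, including biased, run-and-tumble and resetting walks. Their derivation needs the record ages, that is, the times between successive records, to be independent. They left open the case of walks that interact with their own trajectory.

The basic example of such a walk is the once-reinforced RW \cite{Davis90}, which weights crossed and uncrossed bonds differently. Walks of this type model cells that leave footprints \cite{Cells}. Known results include the statistics of the range \cite{Serlet,PS} and, in the scaling limit, the exit time from an interval \cite{CD00}. The closest work to ours is by Br\'emont, Voituriez and B\'enichou \cite{BVB}. For homogeneous unbiased walks in the scaling limit, they computed the distribution of one record age, and of the time between two given records, confirming the scaling theory of Ref.~\cite{RDB23}. They used a Ray--Knight theorem of Ref.~\cite{CDH}, remarked that it can be iterated, and checked their result by a matrix computation. To our knowledge, no multiple-time record distribution has been given for these walks.

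As observed in Ref.~\cite{BVB}, the only information that the walk carries from one record to the next is its minimum. The record age distribution must therefore be replaced by an infinite matrix indexed by the minimum, and this matrix changes at every record. Our main finding is that all these matrices commute and can be diagonalized explicitly, even in an arbitrary environment. The proof uses martingales that factorize over the position, the maximum and the minimum, in the spirit of those of Kennedy and of Az\'ema and Yor \cite{Kennedy,AY}. We invert the matrix of eigenvectors by a residue argument of the kind used for inhomogeneous vertex models \cite{BP}.

This has several consequences. (i) We obtain all the $n$-time distributions for a class of walks with \emph{dependent} record ages. (ii) The formulas are exact on the lattice at finite times. (iii) They allow bias, persistence, resetting and memory together, each depending on the site, and they reduce to the renewal formulas of Ref.~\cite{RDB} when memory is removed. (iv) They have a closed continuum form, which contains the record age distribution of Ref.~\cite{BVB}. (v) They show that the decorrelation exponent $1/2$, found in Ref.~\cite{RDB} for symmetric Markovian walks, fails beyond a critical self-repulsion.

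The method requires memory to act at the edges of the visited interval. It does not cover the true self-avoiding walk, fractional Brownian motion or L\'evy flights.

Section~\ref{sec:single} diagonalizes the transfer matrices and gives the single-time distributions. Section~\ref{sec:multi} treats several times. Section~\ref{sec:cont} turns to the continuous process and its decorrelation. The appendices complete the proofs.

\section{Single-time distributions}\label{sec:single}

The walker moves on $\mathbb{Z}$ and starts at the origin, in a state $o$. Its other states $(x,\pm)$ specify its position and the direction of its last step. From a state $\xi$ at site $x$, it moves to $(x+1,+)$, moves to $(x-1,-)$, or is reset to $o$, with bulk probabilities $p_\xi$, $q_\xi$ and $r_\xi$. The visited sites form an interval $[-L(t),M(t)]$, where $M(t)$ and $L(t)$ count the upper and lower records.

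Memory acts at the two edges. In the state $(m,+)$ with $m=M(t)$, the three probabilities are replaced by $p^+_m,q^+_m,r^+_m$. In the state $(-\ell,-)$ with $\ell=L(t)$, they are replaced by $p^-_\ell,q^-_\ell,r^-_\ell$. All the $p$'s and $q$'s are positive. The only other restriction is that, if resetting can occur, the edge probabilities for $m=0$ and $\ell=0$ equal the bulk ones.

Let $T_m$ be the time of record $m$, with $T_0=0$, and let $\tau_m=T_{m+1}-T_m$ be its age. The backward and forward record times are $B_t=t-T_{M(t)}$ and $E_t=T_{M(t)+1}-t$. For $s>0$ we define
\begin{equation}
K_{m,m'}(\ell,\ell';s)=\E\left(e^{-s(T_{m'}-T_m)};\,L(T_{m'})=\ell'\;\middle|\;L(T_m)=\ell\right),
\label{eq:Kdef}
\end{equation}
with $e^{-\infty}=0$, and we write $K_m=K_{m,m+1}$. These matrices are upper triangular. For $m=0$, only the row $\ell=0$ is defined and used.

The state $\xi_t$, together with $M(t)$ and $L(t)$, forms a Markov chain. At time $T_m$, only $L$ is random. The strong Markov property thus gives
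\begin{equation}
\E\left(e^{-s_0\tau_0-\dots-s_m\tau_m}\right)=\langle0|K_0(s_0)K_1(s_1)\cdots K_m(s_m)|\mathbf 1\rangle ,
\label{eq:ages}
\end{equation}
where $\langle0|$ selects the row $\ell=0$ and $|\mathbf 1\rangle$ is the vector of ones. Our task is to evaluate such products.

\subsection{Diagonalization of the transfer matrices}

We fix $s>0$ and consider functions $h$ of the state that solve the bulk equations
\begin{equation}
e^{s}h(\xi)=p_\xi h(x+1,+)+q_\xi h(x-1,-)+r_\xi h(o),\qquad \xi=(x,\pm).
\label{eq:bulk}
\end{equation}
To satisfy the same equation with the edge probabilities, $h$ would have to take, just outside the visited interval, the values
\begin{equation}
U_m=\frac{e^sh(m,+)-q^+_mh(m-1,-)-r^+_mh(o)}{p^+_m},\qquad
V_\ell=\frac{e^sh(-\ell,-)-p^-_\ell h(1-\ell,+)-r^-_\ell h(o)}{q^-_\ell}.
\label{eq:UV}
\end{equation}
At the initial state we impose
\begin{equation}
(e^s-r_o)\,h(o)=p_oU_0+q_oV_0 .
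\label{eq:origin}
\end{equation}
We abbreviate $h_0=h(o)$, and $h_m=h(m,+)$, $h_{-\ell}=h(-\ell,-)$ for $m,\ell\geq1$.

A solution is determined by the two free values $h_1$ and $h_{-1}$. With resetting, the restriction at the origin gives $U_0=h_1$ and $V_0=h_{-1}$, so that Eq.~\eqref{eq:origin} fixes $h(o)$ first. Without resetting, $h(o)$ enters no other equation and is fixed last. Equation~\eqref{eq:bulk} gives $h(0,\pm)$, and then all other values by recursion away from the origin. We choose
\begin{equation}
h_1=1,\qquad h_{-1}=z .
\end{equation}
Every $h_x$, $U_m$ and $V_\ell$ is then an \emph{affine} function of $z$, obtained from a recursion that involves no memory.

Appendix~\ref{app:pos} shows that $V_j$ has exactly one zero $z_j$. At $z=z_j$, it also shows that $h_m>0$ for $m\ge1$, that $h_{-\ell}>0$ for $1\le\ell\le j$, and that $U_m\neq0$ for all $m$. (One exceptional relation between the probabilities at the origin is treated there as a limit.)

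We now set $z=z_j$ and define $f_m$ and $g_\ell$ by $f_0=g_0=1$ and
\begin{equation}
f_{m+1}h_{m+1}=f_mU_m,\qquad g_{\ell+1}h_{-\ell-1}=g_\ell V_\ell .
\label{eq:fg}
\end{equation}
Since $V_j=0$, we can and do take $g_\ell=0$ for $\ell>j$. Then
\begin{equation}
N_t=e^{-st}f_{M(t)}\,g_{L(t)}\,h(\xi_t)
\label{eq:mart}
\end{equation}
is a martingale. Inside the visited interval, this is Eq.~\eqref{eq:bulk}. At the upper edge, an outward step contributes $p^+_mf_{m+1}h_{m+1}=p^+_mf_mU_m$, which is the value required by Eq.~\eqref{eq:UV}. The lower edge works in the same way. At $o$ the property is Eq.~\eqref{eq:origin}: without resetting, $o$ is occupied only at $t=0$, and with resetting, $U_0=h_1$ and $V_0=h_{-1}$ make the calculation the same for all $M$ and $L$.

The martingale vanishes once $L>j$, so it is bounded up to time $T_{m'}$. Optional stopping between $T_m$ and $T_{m'}$ gives
\begin{equation}
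\sum_{\ell'=\ell}^{j}K_{m,m'}(\ell,\ell')\,g_{\ell'}=\Lambda_{m,m'}(z_j)\,g_\ell ,\qquad
\Lambda_{m,m'}(z)=\prod_{k=m}^{m'-1}\frac{h_k(z)}{U_k(z)} .
\label{eq:eigen}
\end{equation}
The eigenvector $g$ depends on neither $m$ nor $m'$. When the $z_j$ are distinct we have $g_j\ne0$, and therefore
\begin{equation}
K_{m,m'}=P\,{\rm diag}\big(\Lambda_{m,m'}(z_j)\big)\,P^{-1},\qquad
P(\ell,j)=\prod_{i=\ell}^{j-1}\frac{h_{-i-1}(z_j)}{V_i(z_j)},
\label{eq:diag}
\end{equation}
where $P$ is upper triangular with unit diagonal. The inversion is carried out in Appendix~\ref{app:inv}. Whether or not the $z_j$ are distinct, it gives $K_{m,m'}(\ell,\ell)=\Lambda_{m,m'}(z_\ell)$ and, for $\ell'>\ell$,
\begin{equation}
\boxed{\;K_{m,m'}(\ell,\ell';s)=W_{\ell'}\oint\frac{\dd z}{2\pi i}\;
\frac{\prod_{k=m}^{m'-1}h_k(z)\;\prod_{k=\ell+1}^{\ell'-1}h_{-k}(z)}{\prod_{k=m}^{m'-1}U_k(z)\;\prod_{k=\ell}^{\ell'}V_k(z)}\;}
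\label{eq:main}
\end{equation}
Here $W_\ell=h_{-\ell}\,\partial_zV_\ell-V_\ell\,\partial_zh_{-\ell}$ does not depend on $z$. The contour encircles $z_\ell,\dots,z_{\ell'}$ counterclockwise, and no zero of $U_m,\dots,U_{m'-1}$.

Equation~\eqref{eq:main} is our central result. It expresses any product of consecutive transfer matrices as a finite sum of residues. Equation~\eqref{eq:diag} also shows that the $K_m(s)$, $m\geq1$, commute at fixed $s$, although the environment has no symmetry.

\subsection{Number of records and record times}

Since $M(t)\geq m$ is the event $T_m\le t$, the discrete Laplace transform in $t$ reads
\begin{equation}
\Lap\{\Prob(M(t)\geq m)\}=\frac{\langle0|K_{0,m}(s)|\mathbf 1\rangle}{1-e^{-s}} .
\end{equation}
While $M(t)=m$, the backward time runs over $0,\dots,\tau_m-1$, and $E_t=\tau_m-B_t$. For $u\ge0$ and $v>0$, each trajectory therefore satisfies
\begin{equation}
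\sum_{t:\,M(t)=m}e^{-st-uB_t-vE_t}=e^{-sT_m}\,\frac{e^{-v\tau_m}-e^{-(s+u)\tau_m}}{1-e^{-(s+u-v)}} ,
\label{eq:path}
\end{equation}
an identity also used in Ref.~\cite{RDB}. Averaging it with Eq.~\eqref{eq:ages} gives
\begin{equation}
\Lap\{\Prob(M(t)=m,B_t=y,E_t=y')\}=\frac{\langle0|K_{0,m}(s)\,[K_m(v)-K_m(s+u)]|\mathbf 1\rangle}{1-e^{-(s+u-v)}},
\end{equation}
where $s,u,v$ are conjugate to $t,y,y'$. The time of the last record is $t-B_t$, so its distribution is included.

\subsection{The once-reinforced walk}

Consider a walk without resetting whose bulk probabilities are $1/2$. It steps outward with probability $1/(1+a)$ at its maximum and $1/(1+b)$ at its minimum, where $a,b>0$. Its first step is to the right with probability $b/(a+b)$. The usual once-reinforced walk has $a=b=\phi$. It is self-repelling for $\phi<1$ and self-attracting for $\phi>1$.

We set $\cosh\kappa=e^s$, $\sh x=\sinh(\kappa x)$ and $[x]_n=\prod_{i=0}^{n-1}\sh(x+i)$. For $c=a,b$ we define
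\begin{equation}
\tanh(\kappa\delta_c)=c\tanh\kappa,\qquad \gamma_c=\frac{\cosh(\kappa\delta_c)}{\cosh\kappa}.
\end{equation}
We take $s$ small enough for $\delta_a$ and $\delta_b$ to be real. Other values follow by analytic continuation. Substitution in Eqs.~\eqref{eq:bulk}--\eqref{eq:origin} shows that, at $z=z_j$ and up to a common factor,
\begin{equation}
h_x=\sh(x+j+\delta_b),\qquad U_m=\frac{\sh(m+j+\delta_a+\delta_b)}{\gamma_a},\qquad V_\ell=\frac{\sh(j-\ell)}{\gamma_b}.
\end{equation}
Hence $P(\ell,\ell+n)=\gamma_b^n[\delta_b]_n/[1]_n$. The $q$-binomial theorem \cite{GR} states that
\begin{equation}
\sum_{n\geq0}\frac{[\delta]_n}{[1]_n}x^n=\prod_{i\ge0}\frac{1-xe^{-\kappa(2i+1+\delta)}}{1-xe^{-\kappa(2i+1-\delta)}} .
\end{equation}
The change $\delta\to-\delta$ inverts this series, so $P^{-1}$ is obtained from $P$ by $\delta_b\to-\delta_b$. With $R=m+\ell$, Eq.~\eqref{eq:diag} becomes
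\begin{equation}
K_{m,m+d}(\ell,\ell+n;s)=\gamma_a^d\gamma_b^n\sum_{k=0}^n\frac{[\delta_b]_k\,[-\delta_b]_{n-k}}{[1]_k\,[1]_{n-k}}\,\frac{[R+k+\delta_b]_d}{[R+k+\delta_a+\delta_b]_d}.
\label{eq:orrw}
\end{equation}
For example, it gives
\begin{equation}
K_0(0,1;s)=\frac{ae^{-s}}{a+b}\;\frac{b}{(1+a)(1+b)e^{2s}-ab},
\end{equation}
which is the direct sum over the paths that oscillate between $0$ and $-1$ before reaching $1$.

The record ages of this walk are dependent for every $b\neq1$. Indeed, $\Prob(\tau_1=3|\tau_0=1)$ equals $\frac{a}{(1+a)^2}\frac{b}{1+b}$, whereas $\Prob(\tau_1=3|\tau_0=3)$ equals $\frac{a}{2(1+a)^2}$.

\section{Multiple-time distributions}\label{sec:multi}

\subsection{Two-time distribution}

For $m_1\le m_2$ we write $s_1T_{m_1}+s_2T_{m_2}=(s_1+s_2)T_{m_1}+s_2(T_{m_2}-T_{m_1})$. This gives
\begin{equation}
\Lap\{\Prob(M(t_1)\ge m_1,M(t_2)\ge m_2)\}=\sum_{\ell_1\le\ell_2}\frac{K_{0,m_1}(0,\ell_1;s_1+s_2)\,K_{m_1,m_2}(\ell_1,\ell_2;s_2)}{(1-e^{-s_1})(1-e^{-s_2})}.
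\end{equation}
The sum over $\ell_1$ carries the memory. In particular, the separate distributions of $T_{m_1}$ and $T_{m_2}-T_{m_1}$ no longer suffice.

\subsection{Distributions at $n$ times}

Let $\sigma_k=s_k+\dots+s_n$ and $\sigma_{n+1}=0$. Matrix products are ordered with $k$ increasing from left to right. For $0=m_0\le m_1\le\dots\le m_n$, the same decomposition yields
\begin{equation}
\Lap\{\Prob(M(t_k)\geq m_k;\,1\le k\le n)\}=\langle0|\prod_{k=1}^n\frac{K_{m_{k-1},m_k}(\sigma_k)}{1-e^{-s_k}}|\mathbf 1\rangle .
\label{eq:nM}
\end{equation}
This is an $n$-fold sum of the entries \eqref{eq:main}, however large the $m_k$ are.

To include the record times, we take $0\le m_1<\dots<m_n$ and multiply $n$ copies of Eq.~\eqref{eq:path}. An age $\tau_i$ with $m_{k-1}<i<m_k$ appears in $T_{m_k},\dots,T_{m_n}$, and so carries the variable $\sigma_k$. The age $\tau_{m_k}$ carries $\sigma_{k+1}$, plus either $v_k$ or $s_k+u_k$. Equation~\eqref{eq:ages} then gives, now with the convention $m_0=-1$,
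\begin{multline}
\Lap\{\Prob(M(t_k)=m_k,\,B_{t_k}=y_k,\,E_{t_k}=y'_k;\,1\le k\le n)\}\\
=\langle0|\prod_{k=1}^n\left[K_{m_{k-1}+1,m_k}(\sigma_k)\,\frac{K_{m_k}(\sigma_{k+1}+v_k)-K_{m_k}(\sigma_k+u_k)}{1-e^{-(s_k+u_k-v_k)}}\right]|\mathbf 1\rangle .
\label{eq:nMBE}
\end{multline}

Equal record counts need no further formula. For $t<t'$, the event $M(t')=M(t)$ is $E_t>t'-t$, and $B_{t'}$ and $E_{t'}$ are then fixed by $B_t$ and $E_t$. If the last record may never be broken, the marginal over $E_{t_n}\leq\infty$ is obtained by setting $v_n=0$ and replacing $K_{m_n}(v_n)$ by the identity. Equations~\eqref{eq:main} and \eqref{eq:nMBE} thus determine the record process completely.

Without memory at the lower edge, the future does not depend on $L$. Then $K_m(s)|\mathbf 1\rangle=\hat F_m(s)|\mathbf 1\rangle$, where $\hat F_m(s)=\E(e^{-s\tau_m})$. Every matrix reduces to a number, and we recover the renewal products of Ref.~\cite{RDB}, with or without resetting.

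\section{Generalisation to a continuous process}\label{sec:cont}

Under diffusive rescaling, the once-reinforced walk converges in law \cite{Davis} to the doubly perturbed Brownian motion
\begin{equation}
X_t=\mathcal W_t+(1-a)M(t)-(1-b)L(t).
\label{eq:pbm}
\end{equation}
Here $\mathcal W$ is a standard Brownian motion, and $M$ and $-L$ are the running maximum and minimum of $X$. For all $a,b>0$, this equation has a unique solution, adapted to $\mathcal W$ \cite{PW,CD99}. The case $a=b$ is also the limit of T\'oth's asymptotically free self-interacting walks \cite{KMP}. The maximum is a continuous functional of the path, so the $n$-time distribution of $M$ below is the limit of the rescaled record counts of all these walks. From now on, $\kappa=\sqrt{2s}$, $\sh x=\sinh(\kappa x)$, and Laplace transforms are integrals.

\subsection{Distributions at $n$ times}

The counterpart of Eq.~\eqref{eq:mart} is
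\begin{equation}
N_t=e^{-st}\sh(X_t+j)\,\sh^{a-1}(M(t)+j)\,\sh^{b-1}(j-L(t)),\qquad L(t)<j .
\label{eq:martc}
\end{equation}
It leads to an Abel-type equation for the kernel, which is solved in Appendix~\ref{app:cont}. We write $R=m+\ell>0$, $R'=m'+\ell$ and $\eta=\ell'-\ell\geq0$. As a density in $\ell'$, the solution is
\begin{equation}
K_{m,m'}(\ell,\ell';s)=\left(\frac{\sh R}{\sh R'}\right)^{a}\left(\frac{\sh R'}{\sh(R'+\eta)}\right)^{b-1}\Big[\delta(\eta)+ab\;{}_2F_1(1-a,1+b;2;-\chi)\,\partial_\eta\chi\Big],
\label{eq:Kc}
\end{equation}
where $\delta(\eta)$ is a unit mass at $\eta=0$, and
\begin{equation}
\chi=\frac{\sh(m'-m)\,\sh(\ell'-\ell)}{\sh(m+\ell)\,\sh(m'+\ell')} .
\end{equation}
From the origin, the kernel is
\begin{equation}
K_{0,m}(0,\ell;s)=\frac{\kappa}{{\rm B}(a,b)}\,\frac{\sh^bm\;\sh^{a-1}\ell}{\sh^{a+b}(m+\ell)},
\label{eq:K0}
\end{equation}
with ${\rm B}$ the beta function. This last case is equivalent to the exit problem solved in Ref.~\cite{CD00}.

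Equation~\eqref{eq:nM} holds with these kernels, and with $s_k$ in place of $1-e^{-s_k}$. For the record times, we expand $K_{m,m+\Delta}=1-\Delta\,G_m+O(\Delta^2)$, where
\begin{equation}
G_m(\ell,\ell';s)=a\kappa\coth(\kappa R)\,\delta(\eta)-ab\,\kappa^2\,\frac{\sh^{b-1}R}{\sh^{b+1}(R+\eta)} .
\label{eq:G}
\end{equation}
The joint density for $0=m_0<m_1<\dots<m_n$ is then (Appendix~\ref{app:cont})
\begin{multline}
\Lap\{\Prob(M(t_k)=m_k,\,B_{t_k}=y_k,\,E_{t_k}=y'_k;\,1\le k\le n)\}\\
=\langle0|\prod_{k=1}^n\left[K_{m_{k-1},m_k}(\sigma_k)\,\frac{G_{m_k}(\sigma_k+u_k)-G_{m_k}(\sigma_{k+1}+v_k)}{s_k+u_k-v_k}\right]|\mathbf 1\rangle .
\label{eq:nc}
\end{multline}

The operator $G_m(s)$ replaces the function $w(s)$ of Ref.~\cite{RDB}, and two known results serve as checks. Equation~\eqref{eq:G} gives $G_m|\mathbf 1\rangle=a\kappa\,\psi(\kappa R)$, where $\psi'(x)=(b-1)(\psi\coth x-1)$. Expanding in powers of $e^{-2x}$, we find, with $(\cdot)_k$ the rising factorial,
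\begin{equation}
\psi(x)=1+2\sum_{k\geq1}\frac{\left(\frac{1-b}{2}\right)_k}{\left(\frac{1+b}{2}\right)_k}\,e^{-2kx}.
\end{equation}
For $a=b=1$ we recover the Brownian value $w(s)=\sqrt{2s}$. In general, inverting $G_m|\mathbf 1\rangle/s$ term by term and averaging with Eq.~\eqref{eq:K0} at $s=0$ gives the record age distribution of Ref.~\cite{BVB}, whose parameters are $\alpha=b$ and $\beta=a$.

\subsection{Decorrelation of the number of records}

As an application, we take $a=b=\phi$ and ask how fast $M(t_2)$ forgets $M(t_1)$. Let $\theta_\rho$ be the time at which the range $R(t)=M(t)+L(t)$ reaches $\rho$. Let $\epsilon_\rho=+1$ if the walker is then at its maximum, and $\epsilon_\rho=-1$ otherwise. With $D=M-L$, we have
\begin{equation}
M=\frac{R+D}{2},\qquad R(t)=\int_0^\infty\mathbf 1_{\theta_\rho\le t}\,\dd\rho,\qquad D(t)=\int_0^\infty\epsilon_\rho\mathbf 1_{\theta_\rho\le t}\,\dd\rho .
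\label{eq:RD}
\end{equation}
We write $\E_\rho$ for the average conditioned on the trajectory up to $\theta_\rho$. For $\rho<\rho'$, Appendix~\ref{app:cov} shows that
\begin{align}
\E_\rho\big(e^{-s(\theta_{\rho'}-\theta_\rho)}\big)&=\left[\frac{\cosh(\kappa\rho/2)}{\cosh(\kappa\rho'/2)}\right]^{2\phi}\equiv C_s(\rho,\rho'),\label{eq:C}\\
\E_\rho\big(\epsilon_\rho\epsilon_{\rho'}e^{-s(\theta_{\rho'}-\theta_\rho)}\big)&=\left[\frac{\sinh(\kappa\rho/2)}{\sinh(\kappa\rho'/2)}\right]^{2\phi}\equiv S_s(\rho,\rho').\label{eq:S}
\end{align}
The first relation is the continuum form of known results on the range \cite{Serlet,PS}. By reflection symmetry, $R$ and $D$ are uncorrelated at any pair of times. Hence
\begin{equation}
\Lap\{\E(M(t_1)M(t_2))\}=\frac1{4s_1s_2}\iint_{0<\rho<\rho'}\dd\rho\,\dd\rho'\;C_{s_1+s_2}(0,\rho)\sum_{i=1,2}\big[C_{s_i}(\rho,\rho')+S_{s_i}(\rho,\rho')\big].
\end{equation}

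To state the real-time behavior, we define
\begin{equation}
I_k=\int_0^\infty\frac{x^{k-1}\,\dd x}{\cosh^{2\phi}x},\qquad J=\int_0^\infty\dd x\,\tanh^{2\phi}x\int_x^\infty\frac{\dd y}{\sinh^{2\phi}y}.
\end{equation}
We prove in Appendix~\ref{app:cov} that, as $t_2/t_1\to\infty$,
\begin{equation}
{\rm Cov}[M(t_1),M(t_2)]\sim
\begin{cases}
\dfrac12\left(J+\dfrac{I_2}{2\phi-1}\right)t_1, & \phi>1/2,\\[3mm]
\dfrac{I_2}{4}\;t_1\ln(t_2/t_1), & \phi=1/2,\\[3mm]
\dfrac{\Gamma(\phi)\,I_{2\phi+1}}{2\sqrt\pi\,(1-2\phi)\,\Gamma(\phi+3/2)}\;t_1^{1/2+\phi}\,t_2^{1/2-\phi}, & \phi<1/2 .
\end{cases}
\label{eq:cov}
\end{equation}
For $\phi=1$ we have $I_2=\ln2$ and $J=1-\ln2$, which gives the Brownian limit $t_1/2$.

The variance of $M(t)$ is proportional to $t$. The correlation coefficient therefore decays as $(t_1/t_2)^{\min(\phi,1/2)}$, with a logarithmic factor at $\phi=1/2$. On the lattice, this threshold corresponds to an outward step probability of $2/3$.

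Equation~\eqref{eq:S} at $s=0$ explains the transition. The side on which the range grows has correlation $(\rho/\rho')^{2\phi}$. For $\phi\le1/2$ this is not integrable in $\rho'$, so an early excess of upper records keeps producing new ones. The persistence exponent $\phi/2$ \cite{BRVB} and the record age distribution \cite{BVB} are smooth at $\phi=1/2$ and do not reveal this change.

\section{Summary of the results}

We have extended the full record statistics of one-dimensional RWs from independent record ages to the dependent ages produced by memory at the edges of the visited interval. The transfer matrices commute, and Eq.~\eqref{eq:main} gives their products in any environment. Equation~\eqref{eq:nMBE} then provides all the multiple-time distributions. For the once-reinforced walk, the kernel is Eq.~\eqref{eq:orrw} on the lattice and Eq.~\eqref{eq:Kc} in the continuum. Its record counts undergo the decorrelation transition of Eq.~\eqref{eq:cov}.

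\appendix

\section{Discrete setting}

\subsection{Zeros and positivity}\label{app:pos}

Fix $j\geq0$. Let $\Omega_j$ consist of the states $(x,+)$ with $x>-j$, the states $(x,-)$ with $x\geq-j$, and $o$ if resetting can occur. Consider the Markov chain on $\Omega_j$ that uses the edge probabilities at $(-j,-)$ and the bulk ones elsewhere, and that is killed on stepping to site $-j-1$.

Let $h$ be any real solution of Eqs.~\eqref{eq:bulk}--\eqref{eq:origin} with $V_j=0$. Then $e^{-st}h$, set to zero after killing, is a martingale for this chain. (For $j=0$ with resetting, killing can also occur from $o$, and in that case $h_{-1}=V_0=0$.) We stop it at the hitting time $H$ of $(m,+)$, with $m\ge1$. For every $\xi\in\Omega_j$ to the left of site $m$, only finitely many states are accessible before $H$, so
\begin{equation}
h(\xi)=h(m,+)\;\E\left(e^{-sH};\,\text{not killed}\;\middle|\;\xi_0=\xi\right).
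\label{eq:pos}
\end{equation}
The average lies in $(0,1)$. As $m$ is arbitrary, $h$ has the sign of $h_1$ throughout $\Omega_j$.

If $h_1=0$, then $h$ vanishes on $\Omega_j$, and $h_{-1}=0$. For $j\ge1$ this holds because $(-1,-)\in\Omega_j$, and for $j=0$ it follows from Eq.~\eqref{eq:bulk} at $(0,-)$. The solution with $(h_1,h_{-1})=(0,1)$ therefore has $V_j\neq0$. This value is the slope of $V_j(z)$. Hence $V_j(z)$ has exactly one zero $z_j$, at which $h>0$ on $\Omega_j$.

For $m\ge1$, Eq.~\eqref{eq:pos} bounds $h(m-1,-)$ by $h(m,+)$, and likewise $h(o)$ when resetting can occur. It follows that $U_m(z_j)>0$. With resetting, $U_0=1$. Without resetting and for $j\ge1$, Eq.~\eqref{eq:pos} also holds for $m=0$, so $U_0(z_j)>0$.

There remains $U_0(z_0)$ without resetting. It vanishes only if $p_{(0,+)}+(q_{(0,+)}-q_0^+)z_0=0$, and any small change of $q^+_0$ breaks this relation. The entries \eqref{eq:Kdef} are continuous in the step probabilities, being uniformly convergent series of polynomials. This exceptional case is therefore obtained as a limit.

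\subsection{Contour integral}\label{app:inv}

Suppose first that the $z_j$ are distinct. We drop the indices $m,m'$ and divide Eq.~\eqref{eq:eigen} by $g_\ell$:
\begin{equation}
\Lambda(z_j)=\sum_{n=\ell}^{j}K(\ell,n)\prod_{k=\ell}^{n-1}\frac{V_k(z_j)}{h_{-k-1}(z_j)},\qquad j\geq\ell .
\label{eq:tri}
\end{equation}
The case $j=\ell$ gives the diagonal entries. For $\ell'>\ell$, define
\begin{equation}
Q_n(z)=\frac{\prod_{k=n+1}^{\ell'-1}h_{-k}}{\prod_{k=n}^{\ell'}V_k}\quad(\ell\le n<\ell'),\qquad Q_{\ell'}(z)=\frac1{h_{-\ell'}V_{\ell'}},
\end{equation}
so that $Q_n=Q_\ell\prod_{k=\ell}^{n-1}V_k/h_{-k-1}$. We multiply Eq.~\eqref{eq:tri} by the residue of $Q_\ell$ at $z_j$ and sum over $\ell\le j\le\ell'$:
\begin{equation}
\oint\frac{\dd z}{2\pi i}\,\Lambda\,Q_\ell=\sum_{n=\ell}^{\ell'}K(\ell,n)\sum_{j=n}^{\ell'}\operatorname*{Res}_{z=z_j}Q_n .
\end{equation}
For $n<\ell'$, the inner sum runs over all the poles of $Q_n$. It vanishes because $Q_n=O(z^{-2})$ at infinity. For $n=\ell'$, it equals $1/W_{\ell'}$. This proves Eq.~\eqref{eq:main}.

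If some zeros coincide, we change $p^-_j$ slightly for $j\geq1$, at fixed $r_j^-$. This moves $z_j$, since $h(1-j,+)>0$ there, and leaves the other zeros in place. The contour can be kept fixed because $U_k(z_j)\neq0$. Both sides of Eq.~\eqref{eq:main} are continuous under this change, so the formula holds in general. The commutation of the $K_m$ extends in the same way.

\section{Continuous setting}\label{app:cont}

\subsection{Transfer kernel}

We apply It\^o's formula to Eq.~\eqref{eq:martc}. The $\dd t$ terms cancel because $\kappa^2=2s$. The term in $\dd M$ is supported on $X=M$, where it is proportional to $(1-a)+(a-1)=0$. The term in $\dd L$ cancels in the same way. Thus $N_t$ is a local martingale.

We start it at $T_m$, with $L=\ell<j$, and stop it at $T_{m'}$ or when $L$ reaches $j-\varepsilon$. It is bounded on this interval, and in the second case its final value is $O(\varepsilon^b)$. Letting $\varepsilon\to0$, monotone convergence gives, with $w=j-\ell$,
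\begin{equation}
\int_{[0,w)}K_{m,m'}(\ell,\ell+\eta)\,\sh^{b-1}(w-\eta)\,\dd\eta=\sh^{b-1}w\left[\frac{\sh(w+R)}{\sh(w+R')}\right]^a .
\label{eq:abel}
\end{equation}
This convolution equation determines the finite measure $K$, as is seen by Laplace transformation in $w$. The argument holds conditionally on the whole trajectory up to $T_m$. It therefore also proves that the past enters only through $\ell$, so that the kernels compose as in Eq.~\eqref{eq:ages}.

To solve Eq.~\eqref{eq:abel}, we set
\begin{equation}
\omega=\frac{\sh w}{\sh(w+R')},\qquad\zeta=\frac{\sh\eta}{\sh(\eta+R')},\qquad c=\frac{\sh(R'-R)}{\sh R},
\end{equation}
so that $\chi=c\zeta$. The addition formulas give
\begin{equation}
\sh(w-\eta)=(\omega-\zeta)\frac{\sh(w+R')\sh(\eta+R')}{\sh R'},\qquad\frac{\sh(w+R)}{\sh(w+R')}=\frac{\sh R}{\sh R'}(1+c\omega).
\end{equation}
Equation~\eqref{eq:Kc} therefore solves Eq.~\eqref{eq:abel} if
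\begin{equation}
\omega^{b-1}+abc\int_0^\omega(\omega-\zeta)^{b-1}\,{}_2F_1(1-a,1+b;2;-c\zeta)\,\dd\zeta=\omega^{b-1}(1+c\omega)^a .
\end{equation}
For $c\omega<1$ we integrate term by term, using $\int_0^\omega(\omega-\zeta)^{b-1}\zeta^k\dd\zeta=k!\,\omega^{b+k}/(b)_{k+1}$. Term $k$ contributes $\omega^{b-1}\binom{a}{k+1}(c\omega)^{k+1}$, which proves the identity. It extends to all $c>0$ by analyticity.

For $R=0$, the right-hand side of Eq.~\eqref{eq:abel} is $\omega^{a+b-1}\sh^{b-1}(w+R')$. The beta integral then gives $K\,\dd\eta=[\sh R'/\sh(R'+\eta)]^{b-1}\zeta^{a-1}\dd\zeta/{\rm B}(a,b)$, which is Eq.~\eqref{eq:K0}.

\subsection{Record times}

Following Ref.~\cite{RDB}, we count a record each time $M$ reaches a multiple of $\Delta$. The derivation of Eq.~\eqref{eq:nMBE} applies, with $K_m$ replaced by $K_{m,m+\Delta}$ and with denominators $s_k+u_k-v_k$. As $\Delta\to0$, the last and next record times converge on every continuous path, to $T_{M(t)}$ and to $\inf\{t'>t:X_{t'}>M(t)\}$.

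For $m$ bounded away from zero, the atom of Eq.~\eqref{eq:Kc} is $1-a\kappa\Delta\coth(\kappa R)+O(\Delta^2)$. Its density is that of $-\Delta G_m$ times $1+O(\Delta)$. Both estimates are uniform in $\ell$ and $\eta$. Thus $(1-K_{m,m+\Delta})/\Delta\to G_m$ in total variation, uniformly in $\ell$. After division by $\Delta^n$, the discretized formula converges to Eq.~\eqref{eq:nc}, locally uniformly on $0<m_1<\dots<m_n$.

\section{Asymptotics of the covariance}\label{app:cov}

Let $Y=X-D/2$, so that $\dd Y=\dd\mathcal W+(\tfrac12-\phi)(\dd M-\dd L)$. We have $Y=R/2$ when $M$ grows and $Y=-R/2$ when $L$ grows. It\^o's formula then shows that
\begin{equation}
e^{-st}\cosh(\kappa Y)\cosh^{2\phi-1}(\kappa R/2)\qquad\text{and}\qquad e^{-st}\sinh(\kappa Y)\sinh^{2\phi-1}(\kappa R/2)
\end{equation}
are bounded martingales between $\theta_\rho$ and $\theta_{\rho'}$, with $\rho>0$ for the second. Since $Y=\epsilon_\rho\rho/2$ at time $\theta_\rho$, optional stopping gives Eqs.~\eqref{eq:C} and \eqref{eq:S}. Integrating these relations and inverting the resulting powers of $s$, we get
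\begin{equation}
\int_0^\infty\rho^{k-1}\Prob(\theta_\rho\le t)\,\dd\rho=\frac{(2t)^{k/2}I_k}{\Gamma(1+k/2)},\qquad \E\big(D(t)^2\big)=4Jt .
\label{eq:mom}
\end{equation}
By scale invariance we may set $t_1=1$ and $t_2=t\to\infty$. Then
\begin{equation}
4\,{\rm Cov}[M(1),M(t)]={\rm Cov}[R(1),R(t)]+\E\big(D(1)D(t)\big).
\label{eq:split}
\end{equation}
The bound $\Prob(\theta_\rho\le1)\le e^sC_s(0,\rho)$ holds for every $s>0$. This probability therefore decays faster than any exponential in $\rho$. Below, $A$ denotes constants that depend only on $\phi$.

\subsection{Contribution of the range}

By Eq.~\eqref{eq:mom}, $\E(R(t))=c_0\sqrt t$ for some constant $c_0$. By Eq.~\eqref{eq:C}, $\Psi_\rho(t)=\E_\rho(R(\theta_\rho+t))$ is not random. Since $R$ is nondecreasing, for every $u>0$,
\begin{equation}
c_0\sqrt t\le\Psi_\rho(t)\le\frac{c_0\sqrt{t+u}}{\Prob(\theta_\rho\le u)} .
\end{equation}
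Equation~\eqref{eq:C} also shows that $\theta_\rho$ has mean $\phi\rho^2/2$ and a finite second moment. The choice $u=t^{1/3}$ gives $\Psi_\rho(t)-c_0\sqrt t\to0$. The choice $u=\rho\sqrt t+\phi\rho^2$, with Markov's inequality, gives $\Psi_\rho(t)-c_0\sqrt t\le A\rho$ for all $t$. By dominated convergence,
\begin{equation}
{\rm Cov}[R(1),R(t)]=\int_0^\infty\E\left(\Psi_\rho(t-\theta_\rho)-c_0\sqrt t\,;\,\theta_\rho\le1\right)\dd\rho\;\longrightarrow\;0 .
\end{equation}

\subsection{Contribution of the asymmetry}

Let $\nu_k=2\pi^2k^2/\rho^2$ and $\nu'_k=2\pi^2k^2/\rho'^2<\nu_k$. The product formula for $\sinh$ gives
\begin{equation}
S_s(\rho,\rho')=\left(\frac\rho{\rho'}\right)^{2\phi}\exp\left[-2\phi\sum_{k\geq1}\int_0^\infty(1-e^{-sy})\left(e^{-\nu'_ky}-e^{-\nu_ky}\right)\frac{\dd y}{y}\right].
\end{equation}
The exponential has the L\'evy--Khintchine form, so $S_s$ is the Laplace transform of a \emph{positive} measure. By Eqs.~\eqref{eq:RD} and \eqref{eq:S}, the function
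\begin{equation}
\Phi_\rho(t)=\E_\rho\big(\epsilon_\rho[D(\theta_\rho+t)-D(\theta_\rho)]\big)
\end{equation}
is therefore nonrandom, nonnegative and nondecreasing, with
\begin{equation}
\int_0^\infty e^{-st}\,\dd\Phi_\rho(t)=\frac2\kappa\sinh^{2\phi}(\kappa\rho/2)\int_{\kappa\rho/2}^\infty\frac{\dd y}{\sinh^{2\phi}y}.
\label{eq:Phi}
\end{equation}
As $s\to0$, the right-hand side tends to $\rho/(2\phi-1)$ if $\phi>1/2$. It is equivalent to $\frac\rho2\ln(1/s)$ if $\phi=1/2$, and to $\frac12{\rm B}(\phi,\frac12-\phi)\rho^{2\phi}(2/s)^{1/2-\phi}$ if $\phi<1/2$.

Karamata's theorem \cite{Feller} states that a nondecreasing function whose transform behaves as $s^{-\lambda}\mathcal S(1/s)$, with $\lambda\geq0$ and $\mathcal S$ slowly varying, behaves as $t^\lambda\mathcal S(t)/\Gamma(1+\lambda)$. In the three cases, respectively,
\begin{equation}
\Phi_\rho(t)\sim\frac{\rho}{2\phi-1},\qquad\frac\rho2\ln t,\qquad\frac{\Gamma(\phi)\,\rho^{2\phi}\,(2t)^{1/2-\phi}}{\sqrt\pi\,(1-2\phi)} .
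\label{eq:Phias}
\end{equation}

We now write $D(1)D(t)$ as a double integral over $\rho$ and $\rho'$, using Eq.~\eqref{eq:RD}. For $t\ge1$, the region $\rho'<\rho$ gives $D(1)^2/2$. Hence
\begin{equation}
\E\big(D(1)D(t)\big)=2J+\int_0^\infty\E\left(\Phi_\rho(t-\theta_\rho);\,\theta_\rho\le1\right)\dd\rho .
\label{eq:DD}
\end{equation}
By monotonicity, $\Phi_\rho(t)$ is at most $e$ times the transform \eqref{eq:Phi} at $s=1/t$. We use $\sinh x\le xe^x$ and, for $\phi=1/2$, $\int_x^\infty\dd y/\sinh y\le\ln(1+2/x)$. For $t\ge2$, it follows that $\Phi_\rho(t)$ is at most $Ae^{A\rho}$ times $1$, $\ln t$ or $t^{1/2-\phi}$, according to the case. Dominated convergence thus allows us to insert Eq.~\eqref{eq:Phias} in Eq.~\eqref{eq:DD}. Evaluating the integral over $\rho$ with Eq.~\eqref{eq:mom}, and substituting in Eq.~\eqref{eq:split}, proves Eq.~\eqref{eq:cov}.

\end{document}
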